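\documentclass[a4paper,11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf\normalsize NECESSARY AND SUFFICIENT CONDITIONS FOR CONSISTENCY OF
CONSTRAINED MAXIMUM LIKELIHOOD IN MIXTURES OF ELLIPTICALLY SYMMETRIC
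DISTRIBUTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A mixture of $K\ge2$ elliptically symmetric distributions is fitted by maximum
likelihood, under an eigen-ratio constraint, to a sample from an arbitrary
distribution $P$. For every bounded non-increasing density generator, the
estimator is shown to be strongly consistent for its population version if and
only if the $K$ largest atoms of $P$ stay below an explicit threshold and one
moment is finite. Weak consistency has a different boundary: whenever the
population problem is well posed, it holds if and only if the atom condition
and a tail condition of Feller type hold. Well-posedness is in turn
characterised for a class of generators that includes the usual ones. We also
find the order of the error probability, describe the estimator when
consistency fails, and show that well separated clusters are recovered
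uniformly in their separation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Model-based clustering fits a finite mixture to the data and reads the fitted
components as clusters. The distribution $P$ that generated the data is rarely
a mixture of the assumed kind. The natural target of the maximum likelihood
(ML) estimator (MLE) is then the ML functional, which maximises the expected
log-likelihood under $P$. The basic question is for which $P$ the estimator
approaches this target. We study it for mixtures of a fixed number $K$ of
elliptically symmetric distributions (ESDs) on $\R^p$ with density generator
$g$.

The likelihood of such a mixture is unbounded \cite{kw56}. A common remedy,
studied in \cite{hathaway85} for univariate Gaussian mixtures, is the
eigen-ratio constraint (ERC) on the scatter matrices. Consistency under a
general $P$, in the spirit of Pollard's theorem on $K$-means \cite{pollard81},
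was obtained for Gaussian mixtures under a second moment assumption in
\cite{ggmm15,ch17}. ESD mixtures with a common scatter matrix are treated in
\cite{lllp} when the model is correct.

The most general result known to us is Theorem~3 of Coretto and Hennig
\cite{ch25}; numbers refer to the arXiv version. It asserts convergence in
probability under four assumptions: $P$ is not concentrated on $K$ points;
$\E\log g(\norm X^2)>-\infty$; $g(t)=o(1/t)$; and $K$ components fit $P$
strictly better than $K-1$. The last assumption is hard to check, and it
excludes overfitted models. It turns out to be superfluous, and the moment
assumption can be weakened. The first and third assumptions, on the other hand,
are too weak when $g$ has polynomial tails (Remark~\ref{rmk:counter}).

Put $h(r)=\log\{g(0)/g(r^2)\}$ and $\alpha=\liminf_{r\to\infty}h(r)/\log r$,
and let $a_K$ be the total mass of the $K$ largest atoms of $P$. For $K\ge2$
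our contributions are the following.
\begin{enumerate}[label=(\textit{\roman*})]
\item For every $g$ and $P$, the MLE is strongly consistent if and only if
\[
(1-a_K)\alpha>p\qquad\text{and}\qquad \E h(\norm X/s)<\infty
\ \text{ for some }s>0 .
\]
Whenever the population problem is well posed, the MLE is weakly consistent if
and only if
\[
(1-a_K)\alpha>p\qquad\text{and}\qquad
\lim_{t\to\infty}t\Pr[h(\norm X/s)\ge t]=0\ \text{ for some }s>0 .
\]
For the usual generators, well-posedness then amounts to one further
integrability condition, which is void for Student-$t$ mixtures
(Theorems~\ref{thm:functional} and~\ref{thm:main}).
\item For the usual generators with unbounded support, the probability of an
error of fixed size is exponentially small exactly when $h(\norm X)$ has an
exponential moment. If $h(\norm X)$ has a regularly varying tail of index below
$-1$, this probability has the exact order $n\Pr[h(\norm X)>n]$
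(Theorem~\ref{thm:rate}).
\item If the tails are too heavy, then for the usual generators either all
scatter matrices explode, or some components are lost to outliers while the
others approach an optimal fit with fewer components (Theorem~\ref{thm:fail}).
\end{enumerate}

Several ideas come from earlier work. Compactification and semicontinuity go
back to \cite{wald49,kw56}, and the definition of the functional without
moments is Huber's \cite{huber67}. For $K=1$ the atom condition is the
zero-dimensional case of the condition of Kent and Tyler \cite{kt91}, and
Student-$t$ functionals need no tail condition at all \cite{dsw09}. Hennig
\cite{hennig04} showed that one remote outlier can capture a component of a
Gaussian or Student-$t$ mixture; Lemma~\ref{lem:outlier} quantifies this. For
$K$-means with infinite variance, Blanchard, Jaffe and Zhivotovskiy \cite{bjz25}
give examples of inconsistency caused by the same mechanism. Under a balance
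constraint they also prove convergence to an optimal set with possibly fewer
centres, which is the analogue of Theorem~\ref{thm:fail}(b).

Section~\ref{sec:model} fixes the setting and Section~\ref{sec:finite} treats
existence in finite samples. Section~\ref{sec:asym} contains the consistency
theorem and the error probabilities. Section~\ref{sec:fail} deals with the
inconsistent cases, and Section~\ref{sec:mixture} applies the method to well
separated clusters. Section~\ref{sec:conclusion} lists what remains open.

\section{Finite mixtures of elliptically symmetric distributions}
\label{sec:model}

Let $g:[0,\infty)\to[0,\infty)$ be non-increasing with
$\int_{\R^p}g(\norm x^2)\,dx=1$. We take the left-continuous version of $g$,
which is upper semicontinuous. Jumps and bounded support are allowed. Define
\[
f(x;\mu,\Sigma)=\det(\Sigma)^{-1/2}
g\bigl((x-\mu)^{\sf T}\Sigma^{-1}(x-\mu)\bigr),\qquad
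\psi_\theta(x)=\sum_{k=1}^K\pi_kf(x;\mu_k,\Sigma_k).
\]
Fix $\gamma\ge1$. The parameter space $\Theta_K$ consists of all
$\theta=(\pi_k,\mu_k,\Sigma_k)_{k\le K}$ with $\pi_k\ge0$, $\sum_k\pi_k=1$ and
positive definite $\Sigma_k$ that satisfy the ERC
$\lambda_{\max}(\theta)\le\gamma\lambda_{\min}(\theta)$. Here the extreme
eigenvalues are taken over all $K$ matrices.

The observations $X_1,X_2,\dots$ are i.i.d.\ with law $P$ on a complete
probability space, and $P_n$ is their empirical distribution. We write
$Q\phi=\int\phi\,dQ$, $Q[\phi;A]=\int_A\phi\,dQ$, $B_M=\{\norm x\le M\}$, and
$\Rightarrow$ for weak convergence. The letters $c,C$ denote positive constants
that may change from line to line.

\subsection{Bounds for the mixture density}

Let
\[
h(r)=\log\frac{g(0)}{g(r^2)}\in[0,\infty],\qquad
\alpha=\liminf_{r\to\infty}\frac{h(r)}{\log r},\qquad Y_s(x)=h(\norm x/s).
\]
The function $h$ is non-decreasing and finite near $0$. Since
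$g(r^2)\operatorname{vol}(B_r)\le1$, we have $p\le\alpha\le\infty$. For
$b,\delta>0$ with $b\alpha>p$,
\begin{equation}\label{eq:coercive}
p\log\sigma+b\,h(\delta/\sigma)\to\infty
\qquad\text{as $\sigma\to0$ and as $\sigma\to\infty$.}
\end{equation}
Put $\sigma=\sigma(\theta)=\lambda_{\max}(\theta)^{1/2}$,
$d_\theta(x)=\min_k\norm{x-\mu_k}$ and $c_\gamma=\log\{g(0)\gamma^{p/2}\}$. The
ERC gives
\begin{equation}\label{eq:upper}
\log\psi_\theta\le c_\gamma-p\log\sigma-h(d_\theta/\sigma).
\end{equation}
Call $\theta$ \emph{spherical with scale $s$} if $\pi_k=1/K$ and
$\Sigma_k=s^2I$ for all $k$. For such $\theta$,
\begin{equation}\label{eq:lower}
\log\psi_\theta\ge\log\{g(0)/K\}-p\log s-h(d_\theta/s).
\end{equation}
Let $\cK_{R,S}=\{\theta\in\Theta_K: 1/S\le\sigma\le S,\
\max_k\norm{\mu_k}\le R\}$. On this set $d_\theta(x)\ge\norm x/2$ for
$\norm x\ge2R$. So if $s\ge2S$ is large enough that $h(2R/s)<\infty$, then
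\begin{equation}\label{eq:envelope}
\log\psi_\theta\le C-Y_s\qquad\text{for all }\theta\in\cK_{R,S}.
\end{equation}

Let $\bar\Theta_K$ be the space in which the locations range over the one-point
compactification $\R^p\cup\{\infty\}$, with $f(\cdot;\infty,\Sigma)=0$. Its
subsets $\{1/S\le\sigma\le S\}$ are compact. If $w(\theta)$ is the total weight
of the components of $\theta\in\bar\Theta_K$ with finite location, then
\begin{equation}\label{eq:mass}
\psi_\theta=w(\theta)\psi_{\theta'}\qquad\text{for some }\theta'\in\Theta_K .
\end{equation}
The map $(x,\theta)\mapsto\log\psi_\theta(x)$ is upper semicontinuous on
$\R^p\times\bar\Theta_K$, and it is bounded above where $\sigma\ge1/S$. For
finite measures, the portmanteau theorem applied to
$Q_n\otimes\delta_{\theta_n}$ therefore shows that
\begin{equation}\label{eq:usc}
\limsup_n Q_n\log\psi_{\theta_n}\le Q\log\psi_\theta
\qquad\text{if $Q_n\Rightarrow Q$ and $\theta_n\to\theta$ in $\bar\Theta_K$.}
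\end{equation}

\subsection{Maximum likelihood estimator and functional}

Let $L(\theta,Q)=Q\log\psi_\theta$, $\ell_n(\theta)=L(\theta,P_n)$ and
$L_K=\sup_{\Theta_K}L(\cdot,P)$. The set of MLEs, that is of maximisers of
$\ell_n$ on $\Theta_K$, is denoted by $\hat\Theta_n$.

The \emph{ML functional} $\Theta_K^\star$ is the set of all
$\theta^\star\in\Theta_K$ such that $\psi_{\theta^\star}>0$ $P$-a.s.\ and, for
every $\theta\in\Theta_K$, the integral
$P\log(\psi_\theta/\psi_{\theta^\star})$ exists in $[-\infty,0]$. If
$L_K>-\infty$, this is the set of maximisers of $L(\cdot,P)$ used in
\cite{ch25}. It remains meaningful when $L_K=-\infty$.

Let $\bar\Theta_K^\star$ consist of the points of $\Theta_K^\star$ with any
number of the locations of zero-weight components moved to $\infty$. Such
locations do not affect the density. Hence
$\dist(\theta_m,\Theta^\star_K)\to0$ in Euclidean distance whenever
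$\theta_m\in\Theta_K$ converges to a point of $\bar\Theta^\star_K$.

\begin{definition}
The population problem is \emph{well posed} if there is a
$\theta^\star\in\Theta_K^\star$, and every sequence in $\Theta_K$ with
$P\log(\psi_{\theta_m}/\psi_{\theta^\star})\to0$ has a subsequence converging to
a point of $\bar\Theta_K^\star$. Put
\[
D_n=\sup\{\dist(\theta,\Theta_K^\star):\theta\in\hat\Theta_n\},
\]
with $D_n=\infty$ if either set is empty. The MLE is \emph{weakly (strongly)
consistent} if the population problem is well posed and $D_n\to0$ in
probability (almost surely).
\end{definition}

Weak consistency thus combines the conclusions of Theorems~2 and~3 of
\cite{ch25}, with an allowance for components of weight zero.

\section{Finite sample existence}\label{sec:finite}

Let $a_K(Q)=\max\{Q(F):\#F\le K\}$. We use the convention $0\cdot\infty=0$.

\begin{assumption}[atoms]\label{A1}
$(1-a_K(P))\,\alpha>p$.
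\end{assumption}

For the Gaussian generator $\alpha=\infty$, and \ref{A1} says that $P$ is not
concentrated on $K$ points. For the Student-$t_\nu$ generator $\alpha=\nu+p$,
and it says that $a_K(P)<\nu/(\nu+p)$.

\begin{lemma}\label{lem:spread}
Under \ref{A1} there are $b,\delta>0$ with $b\alpha>p$, an integer $M_0$ and a
weak neighbourhood $\cN$ of $P$ such that, for all $Q\in\cN$ and
$\theta\in\Theta_K$,
\[
Q\{x\in B_{M_0}:d_\theta(x)\ge\delta\}\ge b,\qquad
L(\theta,Q)\le c_\gamma-p\log\sigma-b\,h(\delta/\sigma).
\]
\end{lemma}

\begin{proof}
Choose $p/\alpha<b<1-a_K(P)$. If the first claim fails, there are
$Q_m\Rightarrow P$ and $\theta_m$ with
$Q_m\{x\in B_m:d_{\theta_m}(x)\ge1/m\}<b$. Along a subsequence all locations
converge in $\R^p\cup\{\infty\}$. Let $F$ be the set of finite limits. For
$\eta>0$ the open set
$O_\eta=\{x:\norm x<1/\eta,\ \norm{x-y}>\eta\text{ for all }y\in F\}$
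eventually has $Q_m(O_\eta)<b$, so $P(O_\eta)\le b$. Letting $\eta\to0$ gives
$1-P(F)\le b$, a contradiction. The second claim follows from \eqref{eq:upper}.
\end{proof}

\begin{theorem}[Finite sample existence]\label{thm:finite}
If $(1-a_K(P_n))\alpha>p$, then $\hat\Theta_n\ne\emptyset$. This is the case in
particular if \ref{A1} holds and $P_n\in\cN$. If $(1-a_K(P_n))\alpha<p$, then
$\sup\ell_n=\infty$.
\end{theorem}

\begin{proof}
By \eqref{eq:lower} with large $s$, $\sup\ell_n>-\infty$. In the first case,
Lemma~\ref{lem:spread} applied to $P_n$ and \eqref{eq:coercive} show that a
maximising sequence has a limit point in $\bar\Theta_K$. By \eqref{eq:usc} and
\eqref{eq:mass} the supremum is attained in $\Theta_K$. If $P_n\in\cN$, then
$1-a_K(P_n)\ge b$, so the first case applies.

In the second case let $\theta$ be spherical with scale $s$, located at the $K$
most frequent points. Then
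$\ell_n(\theta)\ge-C-p\log s-(1-a_K(P_n))h(R/s)$, where $R$ exceeds the diameter
of the sample. This is unbounded along a suitable sequence $s\to0$.
\end{proof}

\begin{corollary}\label{cor:implode}
If \ref{A1} fails, then $\liminf_n\Pr[\sup\ell_n=\infty]\ge1/2$.
\end{corollary}

\begin{proof}
If $a_K(P)=1$ or $\alpha=p$, then $(1-a_K(P_n))\alpha<p$ a.s.\ for all $n$.
Otherwise $\alpha<\infty$ and $0<1-p/\alpha\le a_K(P)<1$. For a set $F$
attaining $a_K(P)$, the central limit theorem gives $\Pr[P_n(F)>P(F)]\to1/2$.
\end{proof}

\begin{remark}\label{rmk:counter}
Take $p=K=2$, the Student-$t_2$ generator, and $P$ uniform on three points.
Lemma~\ref{lem:spread} and Theorem~\ref{thm:finite} give $L_1<\infty=L_2$. All
four assumptions of \cite[Theorem~3]{ch25} hold, yet the likelihood is unbounded
for every sample. That theorem therefore needs \ref{A1} as an additional
hypothesis.
\end{remark}

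\section{Asymptotic analysis for general $P$}\label{sec:asym}

Let $U(r)=\sup_{0\le t\le r}\{h(t)-h(t/2)\}$ if $h(r)<\infty$, let $U(r)=\infty$
otherwise, and put $V_s(x)=U(\norm x/s)$. Repeated halving shows that
\begin{equation}\label{eq:halving}
h(y)\le h(y/a)+\lceil\log_2a\rceil\,V_s(x)\qquad
\text{for }0\le y\le\norm x/s,\ a\ge1 .
\end{equation}

\begin{assumption}[moment]\label{A2}
$PY_s<\infty$ for some $s>0$.
\end{assumption}
\begin{assumption}[tail]\label{A3}
$tP\{Y_s\ge t\}\to0$ as $t\to\infty$, for some $s>0$.
\end{assumption}
\begin{assumption}[scale]\label{A4}
$PV_s<\infty$ for some $s>0$.
\end{assumption}

Each condition persists when $s$ is increased. Assumption \ref{A2} implies
\ref{A3} and, since $U\le h$, also \ref{A4}. Assumptions \ref{A2} and \ref{A3}
are the conditions of Kolmogorov's strong law and Feller's weak law for
$Y_s(X)$. Assumption \ref{A4} ensures that doubling the scale has an integrable
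effect on the log-likelihood.

Call $g$ \emph{regular} if $U(r)\le C\{1+h(r)-h(r/2)\}$ whenever $h(r)<\infty$.
This holds if $h(r)-h(r/2)$ is bounded or eventually non-decreasing, and it is
not affected by a bounded change of $h$. So the Gaussian, Student-$t$, logistic
and power exponential generators are regular. So is every $g$ with bounded
support, because $h(r/2)$ is then bounded on $\{r:h(r)<\infty\}$. In this
section regularity is used only to show that \ref{A4} is necessary.

Lemma~\ref{lem:strong} will give strong consistency,
Lemmas~\ref{lem:outlier} and~\ref{lem:redundant} necessity, and
Lemmas~\ref{lem:adjust}--\ref{lem:large} weak consistency.

\begin{lemma}\label{lem:strong}
Under \ref{A1} and \ref{A2}, $L_K$ is finite and the population problem is well
posed. For $\theta^\star\in\Theta_K^\star$ and $\eps>0$ there are $\eta>0$ and a
weak neighbourhood $\cN_\eps$ of $P$ such that, for all $n$,
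\begin{equation}\label{eq:inclusion}
\{D_n>\eps\}\subseteq\{P_n\notin\cN_\eps\}\cup
\{\ell_n(\theta^\star)<L_K-\eta\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $L_K>-\infty$ by \eqref{eq:lower} and \ref{A2}, and $L_K<\infty$ by
Lemma~\ref{lem:spread} and \eqref{eq:coercive}. Suppose that $Q_m\Rightarrow P$
and $\liminf L(\theta_m,Q_m)\ge L_K$. By the same two facts, $(\theta_m)$ is
relatively compact in $\bar\Theta_K$. By \eqref{eq:usc} and \eqref{eq:mass},
each limit point $\theta$ satisfies
$L_K\le L(\theta,P)\le\log w(\theta)+L_K$. Hence $w(\theta)=1$ and
$\theta\in\bar\Theta_K^\star$.

Taking $Q_m=P$ proves well-posedness. Arguing by contradiction, we also obtain
$\eta>0$ and $\cN_\eps\subseteq\cN$ such that $Q\in\cN_\eps$ and
$L(\theta,Q)\ge L_K-\eta$ imply $\dist(\theta,\Theta_K^\star)\le\eps$. With
Theorem~\ref{thm:finite} this gives \eqref{eq:inclusion}.
\end{proof}

\begin{lemma}\label{lem:outlier}
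Let $K\ge2$. For all $R,S$ there are an integer $s$ and a constant $C$ such that
$\hat\Theta_n\cap\cK_{R,S}=\emptyset$ whenever $\max_{i\le n}Y_s(X_i)>Cn$.
Consequently, if the population problem is well posed and no point of
$\Theta_K^\star$ has a zero weight, there are $\eps_0,s,C>0$ with
\begin{equation}\label{eq:jump}
\Bigl\{\max_{i\le n}Y_s(X_i)>Cn\Bigr\}\subseteq\{D_n>\eps_0\}
\qquad\text{for all }n.
\end{equation}
\end{lemma}

\begin{proof}
Take $s$ as in \eqref{eq:envelope}, so that $\ell_n\le C-P_nY_s$ on
$\cK_{R,S}$. If $P_nY_s=\infty$ we are done, since $\sup\ell_n>-\infty$.
Otherwise let $\theta'$ be spherical with scale $s$ and locations
$0,X_i,\dots,X_i$. By \eqref{eq:lower},
$\ell_n(\theta')\ge-C-P_nY_s+Y_s(X_i)/n$, which proves the first claim. Under
the further hypotheses $\bar\Theta_K^\star=\Theta_K^\star$ is a compact subset
of $\Theta_K$. So some $\cK_{R,S}$ contains all parameters within a small
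distance $\eps_0$ of it.
\end{proof}

A redundant component could absorb an outlier at no cost. The next lemma shows
that redundancy is possible only if $P$ has light tails. It starts from the
gradient inequality of mixture likelihood theory \cite{lindsay83}.

\begin{lemma}\label{lem:redundant}
If $\alpha>p$ and some $\theta^\star\in\Theta_K^\star$ has a zero weight, then
$Pe^{\beta Y_s}<\infty$ for some $\beta,s>0$.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma(\theta^\star)$, $\mu\in\R^p$ and
$z_\mu=f(\cdot;\mu,\sigma^2I)/\psi_{\theta^\star}$. Replace the empty component
by $(\mu,\sigma^2I)$ with weight $t\in(0,1/2]$, and multiply the other weights
by $1-t$. The ERC is preserved, so $P[t^{-1}\log(1-t+tz_\mu)]\le0$. The
integrand is at least $-2\log2$, and Fatou's lemma as $t\to0$ gives
$Pz_\mu\le1$.

Choose $q$ and $\beta\in(0,1)$ with $p<q<(1-\beta)\alpha$. From
$1+\norm\mu\le(1+\norm x)(1+\norm{x-\mu})$ we get
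\[
\int f(x;\mu,\sigma^2I)(1+\norm\mu)^{-q}\,d\mu\ge c(1+\norm x)^{-q}.
\]
Integrating $Pz_\mu\le1$ against the finite measure $(1+\norm\mu)^{-q}d\mu$ thus
shows that $(1+\norm x)^{-q}/\psi_{\theta^\star}(x)$ is $P$-integrable. By
\eqref{eq:envelope}, $1/\psi_{\theta^\star}\ge ce^{Y_s}$ for some $s$. By the
choice of $q$, $(1+\norm x)^q\le Ce^{(1-\beta)Y_s(x)}$. The claim follows.
\end{proof}

We now drop \ref{A2}. If $g$ has bounded support, each of \ref{A3} and \ref{A4}
forces $P$ to have bounded support, and then \ref{A2} holds. In the next three
lemmas we therefore \emph{assume that $g>0$}, so that $h$ is finite.

\begin{lemma}\label{lem:adjust}
If $\Theta_K^\star\neq\emptyset$ or \ref{A4} holds, then for all sufficiently
large $s_0$ the function $Y=Y_{s_0}$ satisfies
\begin{equation}\label{eq:adjust}
P(Y-Y_s)<\infty\qquad\text{for all }s\ge s_0 .
\end{equation}
Given \eqref{eq:adjust}, put $m_\theta=\log\psi_\theta+Y$ and
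$\bar L(\theta)=Pm_\theta$. Then $Pm_\theta^+<\infty$ for all
$\theta\in\bar\Theta_K$, $\sup_{\Theta_K}\bar L>-\infty$, and $\Theta_K^\star$
is the set of maximisers of $\bar L$ on $\Theta_K$.
\end{lemma}

\begin{proof}
Under \ref{A4}, \eqref{eq:adjust} follows from \eqref{eq:halving}. If
$\theta^\star\in\Theta_K^\star$, then for large $s_0$ and $s\ge s_0$,
\eqref{eq:envelope} gives
\[
0\le Y-Y_s\le C+\log\{f(\cdot;0,s^2I)/\psi_{\theta^\star}\},
\]
with $C$ depending on $s$. The right-hand side has integrable positive part,
which proves \eqref{eq:adjust}. By \eqref{eq:envelope} and \eqref{eq:mass},
$m_\theta\le C+Y-Y_s$ for large $s$. Finally, $m_\theta$ equals
$\log\{\psi_\theta/f(\cdot;0,s_0^2I)\}$ up to a constant. So $\bar L$ is finite
at the parameter with density $f(\cdot;0,s_0^2I)$, at every maximiser of
$\bar L$, and at every point of $\Theta_K^\star$. At any such point
$\vartheta$ we have $P\log(\psi_\theta/\psi_\vartheta)=\bar L(\theta)-\bar
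L(\vartheta)$, which proves the rest.
\end{proof}

In the next two lemmas $s_0$ is such that \eqref{eq:adjust} holds and \ref{A3}
holds with $s=s_0$. Put
\[
W(Q,u)=\sup_{t\ge u}\,tQ\{Y\ge t\}.
\]
Then $W(P,0)<\infty$ and $W(P,u)\to0$ as $u\to\infty$. Call a sequence
$Q_n\Rightarrow P$ \emph{admissible} if
$\limsup_nW(Q_n,u)\le W(P,u)$ for all $u\ge0$ and if, for all integers $M\ge1$
and $s\ge s_0$,
\[
Q_n|_{B_M}\Rightarrow P|_{B_M},\quad Q_n[Y;B_M]\to P[Y;B_M],\quad
Q_n[Y-Y_s;B_M^c]\to P[Y-Y_s;B_M^c].
\]
The constant sequence $P$ is admissible.

\begin{lemma}\label{lem:tail}
Assume \ref{A1}, \ref{A3} and \eqref{eq:adjust}.
\begin{enumerate}[label=(\alph*)]
\item Every subsequence of $(P_n)$ has a further subsequence that is a.s.\
admissible.
\item Let $(Q_n)$ be admissible and $\theta_n\in\Theta_K$. If
$\sigma(\theta_n)\to0$, then $Q_nm_{\theta_n}\to-\infty$. If
$\theta_n\to\theta$ in $\bar\Theta_K$, then
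$\limsup Q_nm_{\theta_n}\le\bar L(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All conditions except the one on $W$ hold a.s.\ by the strong law, applied
to countably many functions. Daniels' theorem \cite{daniels45}, after a quantile
transformation, states that
\[
\Pr\bigl[P_n\{Y\ge t\}>aP\{Y\ge t\}\text{ for some }t\bigr]\le1/a
\qquad(a\ge1).
\]
Hence $W(P_n,n^{1/4})\to0$ in probability. For all $u$,
\[
W(P_n,u)\le W(P,u)+n^{1/4}\sup_t\bigl|(P_n-P)\{Y\ge t\}\bigr|+W(P_n,n^{1/4}).
\]
The supremum is $O_P(n^{-1/2})$. So the last two terms, which do not depend on
$u$, tend to zero a.s.\ along a further subsequence.

(b) Let $\theta\in\Theta_K$, $s\ge\max(2\sigma,3s_0)$ and $\norm x>M$. If
$d_\theta(x)\ge\norm x/2$, then $h(d_\theta(x)/\sigma)\ge Y_s(x)$. Otherwise
$\frac23\norm{\mu_k}<\norm x<2\norm{\mu_k}$ for some $k$, and the number
$t_k=h(2\norm{\mu_k}/(3s_0))$ satisfies
\[
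Y_s(x)\le t_k\le Y(x),\qquad t_k\ge u_M:=h(M/(3s_0)).
\]
On $B_M^c$ we thus have
$Y_s-h(d_\theta/\sigma)\le\sum_{k:\,t_k\ge u_M}t_k\ind\{Y\ge t_k\}$. With
\eqref{eq:upper} this gives
\begin{equation}\label{eq:split}
Qm_\theta\le Q[m_\theta;B_M]+(c_\gamma-p\log\sigma)Q(B_M^c)
+Q[Y-Y_s;B_M^c]+KW(Q,u_M).
\end{equation}
If $\sigma_n=\sigma(\theta_n)\to0$, take $M=M_0$ and a fixed integer $s$. Bound
the first term by \eqref{eq:upper} and Lemma~\ref{lem:spread}, noting that $Y$
is bounded on $B_{M_0}$. For large $n$ this yields
$Q_nm_{\theta_n}\le C-p\log\sigma_n-b\,h(\delta/\sigma_n)\to-\infty$. If
$\theta_n\to\theta$, fix a large integer $s$. Then \eqref{eq:usc} and
\eqref{eq:split} give
\[
\limsup_nQ_nm_{\theta_n}\le P[m_\theta;B_M]+P[C+Y-Y_s;B_M^c]+KW(P,u_M),
\]
and we let $M\to\infty$.
\end{proof}

Compactness gives no control over large scales. The next lemma transfers that
control from the population to the sample.

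\begin{lemma}\label{lem:large}
Assume \ref{A3} and \eqref{eq:adjust}. If
$\sup_{\sigma(\theta)\ge S_0}\bar L(\theta)<\beta<\infty$, then there is an $S$
with $\Pr[\sup_{\sigma(\theta)\ge S}P_nm_\theta>\beta]\to0$.
\end{lemma}

\begin{proof}
Write $m_\theta=c_\gamma-p\log\sigma+Y-H_\theta$, where
\[
H_\theta(x)=-\log\sum_{k=1}^K\exp\{-v_k-h(q_k(x))\}\ge0,\qquad
q_k(x)=\norm{\Sigma_k^{-1/2}(x-\mu_k)},
\]
and $e^{-v_k}=\pi_k\sigma^p\gamma^{-p/2}\det(\Sigma_k)^{-1/2}\le\pi_k$. Choose
$\eta>0$ with $\sup_{\sigma\ge S_0}\bar L\le\beta-2p\eta$. Let $\theta'$ be
$\theta$ with all scatter matrices multiplied by $(1+\eta)^2$. This leaves the
$v_k$ unchanged, and $m_\theta\le m_{\theta'}+p\eta$. Put $A_n=\{Y\le n\}$. We
show the following statements.
\begin{description}
\item[S1] Let $\Delta_n$ be the supremum of $|(P_n-P)[Y-H_\theta;A_n]|$ over all
$\theta$ with $H_\theta\le3\log n+Y$ on $\R^p$. Then $\Delta_n\to0$ in
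probability.
\item[S2] There is an $S\ge S_0$ such that, with probability tending to one,
$P_n(A_n)=1$ and every $\theta$ with $\sigma\ge S$ and $P_nm_\theta>\beta$
satisfies $H_{\theta'}\le3\log n+Y$ on $\R^p$.
\end{description}
On the event in S2, any such $\theta$ has
\[
\beta<p\eta+P_nm_{\theta'}\le p\eta+\bar L(\theta')+\Delta_n+3P(A_n^c)\log n .
\]
Hence $\Delta_n+3P(A_n^c)\log n>p\eta$. By S1 and \ref{A3} the probability of
this tends to zero, which proves the lemma.

\medskip\noindent{\it Proof of S1:}
Let $F_n=(3\log n+Y)\ind_{A_n}$. By \ref{A3},
\[
PF_n^2\le18\log^2n+4\int_0^ntP\{Y\ge t\}\,dt=o(n).
\]
In particular, Chebyshev's inequality handles the term $(P_n-P)[Y;A_n]$.

Define $\tilde H_\theta$ like $H_\theta$, with $v_k$ and $h(q_k)$ replaced by
$v_k\wedge2F_n$ and $h(q_k)\wedge2F_n$. On $A_n$ we have
$0\le e^{-\tilde H_\theta}-e^{-H_\theta}\le Ke^{-2F_n}$. If $H_\theta\le F_n$
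there, it follows that $0\le H_\theta-\tilde H_\theta\le Ke^{-F_n}\le Kn^{-3}$.
So it is enough to treat the class
$\mathcal F_n=\{\tilde H_\theta\ind_{A_n}:\theta\in\Theta_K\}$, which has
envelope $5F_n$ for $n>K$.

The $q_k^2$ are polynomials of degree two and $h$ is monotone. Therefore the
functions $h(q_k)\wedge2F_n$, and likewise the functions $v_k\wedge2F_n$, form
VC-subgraph classes whose index is bounded in terms of $p$
\cite[Lemmas~2.6.15 and~2.6.18]{vw96}. Moreover $\tilde H_\theta$ is
$1$-Lipschitz in each of these $2K$ functions. By \cite[Theorem~2.6.7]{vw96},
for all $Q$ and $0<\eps<1$ the class $\mathcal F_n$ can be covered by
$(C/\eps)^C$ balls of radius $\eps\norm{F_n}_{L_2(Q)}$ in $L_2(Q)$, with $C$
depending only on $p$ and $K$. For such classes the maximal inequality
\cite[Theorem~2.14.1]{vw96} states that
\[
\E\sup_{\phi\in\mathcal F_n}|(P_n-P)\phi|\le C(PF_n^2/n)^{1/2},
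\]
and this tends to zero. Its measurability condition holds because
$\tilde H_\theta(x)$ is jointly Borel in $(\theta,x)$.

\medskip\noindent{\it Proof of S2:}
Fix $M$ with $P(B_M)>1/2$. By \ref{A3}, $nP(A_n^c)\to0$ and
$P[Y;A_n]=o(\log n)$. So with probability tending to one, $P_n(A_n)=1$,
$P_nY\le\log n$ and $P_n(B_M)\ge1/2$. Choose
$S\ge\max(S_0,2\sqrt\gamma s_0/\eta)$ with $p\log S\ge c_\gamma-\beta$.

If $\sigma\ge S$ and $P_nm_\theta>\beta$, then
$P_nH_\theta\le P_nY\le\log n$. So $H_\theta(x_0)\le2\log n$ for some
$x_0\in B_M$, and $v_k+h(q_k(x_0))\le2\log n+\log K$ for some $k$. For every
$x$ we have $q_k(x)\le q_k(x_0)+\sqrt\gamma(\norm x+M)/S$. Since
$(a+a')/(1+\eta)\le\max(a,a'/\eta)$, it follows that
\[
q_k(x)/(1+\eta)\le\max\{q_k(x_0),\ \norm x/s_0,\ M/s_0\}.
\]
Thus $H_{\theta'}\le2\log n+\log K+h(M/s_0)+Y$, which proves S2 for large $n$.
\end{proof}

\begin{theorem}[Existence of the ML functional]\label{thm:functional}
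Under \ref{A1}, \ref{A3} and \ref{A4} the population problem is well posed.
Conversely, if $g$ is regular and $\Theta_K^\star\ne\emptyset$, then \ref{A4}
holds.
\end{theorem}

\begin{proof}
For the first claim we may assume $g>0$, by Lemma~\ref{lem:strong}. Take $s_0$
large, and then $M$ with $P[V_{s_0};B_M^c]<1/2$. For large $\sigma$, use
\eqref{eq:split} with $s=2\sigma$, together with \eqref{eq:upper} and
\eqref{eq:halving}, to get
\[
\bar L(\theta)\le C-p\log\sigma+\tfrac12\lceil\log_2(2\sigma/s_0)\rceil .
\]
This tends to $-\infty$ as $\sigma\to\infty$. By Lemma~\ref{lem:tail}(b) with
$Q_n=P$, every maximising sequence for $\bar L$ therefore has a limit point
$\theta\in\bar\Theta_K$, and $\infty>\bar L(\theta)\ge\sup_{\Theta_K}\bar L$. By
\eqref{eq:mass}, $\theta\in\bar\Theta_K^\star$.

For the converse let $\theta\in\Theta_K^\star$, and let $\theta'$ be spherical
with the same locations and scale $2\sigma$. By \eqref{eq:upper} and
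\eqref{eq:lower},
$\log(\psi_{\theta'}/\psi_\theta)\ge h(d_\theta/\sigma)-h(d_\theta/(2\sigma))-C$
wherever $\psi_\theta>0$. Regularity then gives
\begin{equation}\label{eq:score}
P\,U(d_\theta/\sigma)\le C_1,
\end{equation}
where $C_1$ depends only on $g,p,K,\gamma$. Outside some ball
$d_\theta(x)\ge\norm x/2$, and on that ball $V_s$ is bounded for large $s$. So
\ref{A4} holds.
\end{proof}

\begin{theorem}[Consistency]\label{thm:main}
Let $K\ge2$, and let $g$, $\gamma$ and $P$ be arbitrary.
\begin{enumerate}[label=(\alph*)]
\item The MLE is strongly consistent if and only if \ref{A1} and \ref{A2} hold.
\item If the population problem is well posed, the MLE is weakly consistent if
and only if \ref{A1} and \ref{A3} hold.
\item The MLE is weakly consistent if \ref{A1}, \ref{A3} and \ref{A4} hold. For
regular $g$ these three conditions are also necessary.
\end{enumerate}
\end{theorem}

\begin{proof}
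{\it Necessity in (a) and (b).} Suppose that the MLE is consistent in either
sense. Corollary~\ref{cor:implode} gives \ref{A1}, so $\alpha>p$. If a point of
$\Theta_K^\star$ has a zero weight, Lemma~\ref{lem:redundant} gives \ref{A2} and
\ref{A3}. Otherwise \eqref{eq:jump} holds. Weak consistency then implies
$nP\{Y_s>Cn\}\to0$, and \ref{A3} follows by monotonicity. Strong consistency
implies that a.s.\ $Y_s(X_n)\le Cn$ for large $n$. By the Borel--Cantelli lemma
$\sum_nP\{Y_s>Cn\}<\infty$, which is \ref{A2}.

{\it Sufficiency in (a).} Almost surely $P_n\Rightarrow P$ and
$\ell_n(\theta^\star)\to L_K$. Apply Lemma~\ref{lem:strong}.

{\it Sufficiency in (b).} By (a) we may assume $g>0$, and
Lemma~\ref{lem:adjust} applies. Let $\theta^\star\in\Theta_K^\star$. By
well-posedness no maximising sequence has $\sigma\to\infty$. So there are $S_0$
and $\beta$ with $\sup_{\sigma\ge S_0}\bar L<\beta<\bar L(\theta^\star)$. Take
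$S$ from Lemma~\ref{lem:large}. Every subsequence has a further subsequence
along which, almost surely, $(P_n)$ is admissible,
$P_nm_{\theta^\star}\to\bar L(\theta^\star)$, and eventually
$\sup_{\sigma\ge S}P_nm_\theta\le\beta$.

Along it, MLEs $\theta_n$ eventually exist by Theorem~\ref{thm:finite}, and any
choice of them satisfies $P_nm_{\theta_n}\ge P_nm_{\theta^\star}$. Hence
$\sigma(\theta_n)<S$ eventually. By Lemma~\ref{lem:tail}(b), $\sigma(\theta_n)$
stays away from zero and every limit point $\theta$ has
$\bar L(\theta)\ge\bar L(\theta^\star)$. By \eqref{eq:mass},
$\theta\in\bar\Theta_K^\star$. Thus $D_n\to0$ a.s.\ along the further
subsequence, and so $D_n\to0$ in probability.

Part (c) follows from (b) and Theorem~\ref{thm:functional}.
\end{proof}

\begin{remark}[Specific models]
For Gaussian mixtures $U(r)=3r^2/8$. Weak and strong consistency then coincide,
and they hold exactly when $a_K(P)<1$ and $\E\norm X^2<\infty$. For
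Student-$t_\nu$ mixtures $U$ is bounded. Both kinds of consistency require
$a_K(P)<\nu/(\nu+p)$, and given this,
\begin{align*}
\text{strong consistency}&\iff\E\log(1+\norm X)<\infty,\\
\text{weak consistency}&\iff(\log r)\Pr[\norm X>r]\to0\text{ as }r\to\infty .
\end{align*}
The two differ, for instance, if $\Pr[\norm X>r]\sim1/(\log r\log\log r)$.
\end{remark}

\begin{remark}
The moment assumption of \cite{ch25} is \ref{A2} with $s=1$. So
Theorem~\ref{thm:main}(a) contains every valid case of \cite[Theorem~3]{ch25},
with almost sure convergence and without the assumption $L_{K-1}<L_K$. The role
of \ref{A2} and \ref{A3} does not depend on how the target is defined. By
Lemma~\ref{lem:outlier}, a sequence of MLEs is not tight in $\Theta_K$ if
\ref{A3} fails, and it is a.s.\ not relatively compact in $\Theta_K$ if \ref{A2}
fails.
\end{remark}

The inclusions \eqref{eq:inclusion} and \eqref{eq:jump} hold for each $n$, and
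they determine the speed of convergence. The doubling condition below is
satisfied by the Gaussian, Student-$t$, logistic and power exponential
generators.

\begin{theorem}[Error probability]\label{thm:rate}
Let $K\ge2$, $g>0$ and $h(2r)\le C\{1+h(r)\}$ for all $r$. Assume \ref{A1} and
\ref{A2}.
\begin{enumerate}[label=(\alph*)]
\item $\Pr[D_n>\eps]$ decays exponentially in $n$ for every $\eps>0$ if and only
if $Pe^{\beta Y_1}<\infty$ for some $\beta>0$.
\item Suppose that there is no such $\beta$, and that $PY_1^q<\infty$ for some
$q>1$. For every sufficiently small $\eps>0$ and every $N$ there are $c,C$ such
that, for large $n$,
\[
\tfrac12nP\{Y_1>Cn\}\le\Pr[D_n>\eps]\le nP\{Y_1>cn\}+n^{-N}.
\]
In particular $\Pr[D_n>\eps]\asymp nP\{Y_1>n\}$ if $P\{Y_1>t\}$ is regularly
varying with index less than $-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By doubling, any two of the functions $1+Y_s$ are within constant factors of
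each other. If $Y_1$ has no exponential moment, Lemma~\ref{lem:redundant} rules
out zero weights. Then \eqref{eq:jump} gives
\[
\Pr[D_n>\eps]\ge1-(1-P\{Y_1>Cn\})^n\qquad(\eps\le\eps_0).
\]
This proves the lower bound in (b), since $nP\{Y_1>Cn\}\to0$. It also proves
necessity in (a), since $P\{Y_1>Cn\}$ does not decay exponentially.

For the upper bounds we use \eqref{eq:inclusion}. The set $\cN_\eps$ contains a
neighbourhood of $P$ defined by finitely many bounded continuous functions, so
Hoeffding's inequality gives $\Pr[P_n\notin\cN_\eps]\le Ce^{-cn}$. It remains to
bound $\Pr[P_nG>\eta]$ for $G=L_K-\log\psi_{\theta^\star}$. We have $PG=0$, and
$G$ is bounded below. Keeping one component of positive weight and using
doubling shows that $G\le C(1+Y_1)$. Chernoff's bound now completes (a).

For (b) we may take $q\le2$, and we truncate as in \cite{nagaev79}. Choose $J$
with $(q-1)J>N$ and put $y=\eta n/J$. For large $n$ the function $G\wedge y$ has
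non-positive mean and second moment at most $Cy^{2-q}$. Bennett's inequality
gives $\Pr[P_n(G\wedge y)>\eta]\le(Cy^{1-q})^J=o(n^{-N})$. The truncation
affects the sample with probability at most $nP\{G>y\}\le nP\{Y_1>cn\}$.
\end{proof}

\begin{remark}
The simulations in \cite{ch25} fit Gaussian and Student-$t_5$ mixtures to a
mixture of $t_3$ distributions. Both estimators are strongly consistent there.
By Theorem~\ref{thm:rate}, the probability of exceeding a small fixed error is
of exact order $n^{-1/2}$ for the Gaussian fit and exponentially small for the
Student-$t_5$ fit.
\end{remark}

\section{The MLE under very heavy tails}\label{sec:fail}

Corollary~\ref{cor:implode} describes what happens without \ref{A1}. For regular
$g$ the next theorem covers all remaining $P$. For Student-$t$ mixtures part (b)
applies under \ref{A1} alone.

\begin{theorem}[Limits without consistency]\label{thm:fail}
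Let $K\ge1$.
\begin{enumerate}[label=(\alph*)]
\item If $g$ is regular and \ref{A4} fails, then
$\inf\{\sigma(\theta):\theta\in\hat\Theta_n\}\to\infty$ a.s., where
$\inf\emptyset=\infty$.
\item Under \ref{A1} and \ref{A4} the following holds a.s. MLEs exist for large
$n$, and every sequence of them is relatively compact in $\bar\Theta_K$. At each
limit point the components with finite location, say $j$ of them, have total
weight one and form a point of $\Theta_j^\star$. If $K\ge2$ and \ref{A2} fails,
some limit point has $j<K$.
\end{enumerate}
\end{theorem}

\begin{proof}
We work on an event of probability one on which the strong law holds for the
countably many functions used below.

(a) Suppose that MLEs $\theta_n$ satisfy $\sigma(\theta_n)\le S$ along a
subsequence, with $S$ an integer. We may assume that all locations converge in
$\R^p\cup\{\infty\}$. Then there is an integer $R$ such that, for each integer
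$M$, eventually $d_{\theta_n}(x)\ge\norm x/2$ on $B_M\setminus B_R$. Inequality
\eqref{eq:score} with $P_n$ in place of $P$ gives
$P_n[V_{2S};B_M\setminus B_R]\le C_1$. Letting $n\to\infty$ and then
$M\to\infty$ yields \ref{A4}, a contradiction.

(b) Existence follows from Theorem~\ref{thm:finite}. If $g$ has bounded support,
then \ref{A2} holds, and the claim follows from the proof of
Lemma~\ref{lem:strong} because $L_j\le L_K$. So let $g>0$. Take $s_0$ as in
Lemma~\ref{lem:adjust} with $V=V_{s_0}$ integrable. We show the following
statements.
\begin{description}
\item[S1] There are $R$ and $S\ge s_0$ such that, for large $n$, every MLE has
$1/S\le\sigma\le S$ and $\min_k\norm{\mu_k}\le R$.
\item[S2] If MLEs $\theta_n$ converge along a subsequence to a point $\theta$
with exactly $j$ finite locations, then
$\bar L(\theta)\ge\sup_{\Theta_j}\bar L$.
\end{description}
S1 gives relative compactness and $j\ge1$. As in \eqref{eq:mass}, $\psi_\theta$
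is $w(\theta)$ times a density from $\Theta_j$. So S2 forces $w(\theta)=1$ and
shows that this density is optimal. If \ref{A2} fails, the Borel--Cantelli lemma
gives $\limsup Y_s(X_n)/n=\infty$ a.s.\ for every integer $s$. For $K\ge2$,
Lemma~\ref{lem:outlier} and S1 then show that some location is unbounded, which
is the last claim.

\medskip\noindent{\it Proof of S1:}
Choose $0<\eta<b/2$ with $(b-\eta)\alpha>p$. Choose an integer
$M\ge\max(M_0,\delta)$ with $P[1+V;B_M^c]<\eta$. For large $n$ we have
$P_n\in\cN$ and $P_n[1+V;B_M^c]<\eta$.

Given $\theta$, label the components so that $r=\norm{\mu_1}$ is smallest. Let
$\theta'$ be spherical with scale $s_0$ and locations $0,\mu_2,\dots,\mu_K$.
Write $d=d_\theta$ and $d'=d_{\theta'}$, so that $d'(x)\le\norm x$. By
\eqref{eq:upper} and \eqref{eq:lower},
\[
\ell_n(\theta')-\ell_n(\theta)\ge-C+p\log\sigma+P_n[h(d/\sigma)-h(d'/s_0)].
\]
Put $\rho=r/2$ if $r>2M$, and $\rho=\delta$ otherwise. In both cases
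$\rho\ge\delta$, and $d\ge\rho$ on a subset of $B_M$ of $P_n$-mass at least $b$.
So $B_{4M}$ contributes at least $b\,h(\rho/\sigma)-h(4M/s_0)$ to the last term.

For $\norm x>4M$, \eqref{eq:halving} gives $h(d'/s_0)\le h(d'/(4\sigma))+JV$
with $J=\lceil\log_2\max(1,4\sigma/s_0)\rceil$. If $d\ge d'/2$, then
$h(d'/(4\sigma))\le h(d/\sigma)$. If $d<d'/2$, the location nearest to $x$ is
$\mu_1$, and $\norm{x-\mu_1}<\norm x/2$. Then $4M<\norm x<2r$, so $d'<4\rho$ and
$h(d'/(4\sigma))\le h(\rho/\sigma)$. Altogether,
\[
\ell_n(\theta')-\ell_n(\theta)\ge
-C+p\log\sigma-\eta J+(b-\eta)h(\rho/\sigma).
\]
By \eqref{eq:coercive} and $\eta<1/2$, the right-hand side is positive for
$\sigma$ outside some interval $[1/S,S]$. Inside that interval it is positive
for large $r$.

\medskip\noindent{\it Proof of S2:}
Let the finite limits belong to $k\le j$. Fix in advance a sequence in
$\Theta_j$ along which $\bar L$ is finite and tends to its supremum. Let
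$\vartheta$ be a member, and put $\tau=\sigma(\vartheta)$ and
$a=\max(2,s_0/\tau)$. For $t\in(0,1)$ let $\theta_n'\in\Theta_K$ have density
\[
(1-t)\psi_\vartheta+\frac t{K-j}\sum_{k>j}f(\cdot;\mu_{nk},\tau^2I).
\]
If $j=K$, let $\theta_n'=\vartheta$.

Take an integer $M\ge2\sup_n\max_{k\le j}\norm{\mu_{nk}}$, let $\norm x>M$, and
put $d=d_{\theta_n}(x)$. By S1 and \eqref{eq:upper},
$\log\psi_{\theta_n}(x)\le C-h(d/S)$. If $d\ge\norm x/a$, then at $x$
\[
\log(\psi_{\theta_n}/\psi_{\theta_n'})\le C+Y-Y_{aS}-m_\vartheta .
\]
If $d<\norm x/a$, the nearest location has $k>j$, and $d/\tau\le\norm x/s_0$. In
this case
\[
\log(\psi_{\theta_n}/\psi_{\theta_n'})\le C+h(d/\tau)-h(d/S).
\]
By \eqref{eq:halving}, both bounds are at most the integrable function
$G=C(1+V+|m_\vartheta|)$, where $C$ does not depend on $n$ or $M$. Hence
\[
0\le\ell_n(\theta_n)-\ell_n(\theta_n')\le
P_n[\log\psi_{\theta_n}-\log\psi_\vartheta;B_M]-\log(1-t)+P_n[G;B_M^c].
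\]
Let $n\to\infty$ using \eqref{eq:usc}, then $M\to\infty$, and then $t\to0$. We
obtain $\bar L(\theta)\ge\bar L(\vartheta)$, which proves S2.
\end{proof}

For $K=1$, part (b) gives $D_n\to0$ a.s.\ under \ref{A1} and \ref{A4} alone, in
line with \cite{dsw09}. This is why Theorem~\ref{thm:main} requires $K\ge2$.

\section{The MLE in the mixture case}\label{sec:mixture}

Theorems~4 and~5 of \cite{ch25} describe the ML functional when $P$ consists of
$K$ nonparametric clusters that move apart. The argument of
Lemma~\ref{lem:strong} gives a sample version that is uniform in the separation.
It needs neither unique cluster-wise fits nor that these fits satisfy the ERC.

Let $(Z_i,E_i)$ be i.i.d.\ with law $\tilde P$ on $\{1,\dots,K\}\times\R^p$,
where every label has positive probability. For shifts
$\rho=(\rho_1,\dots,\rho_K)$ the observations are $X_i=\rho_{Z_i}+E_i$, and the
\emph{separation} is $\min_{k\ne l}\norm{\rho_k-\rho_l}$. Put
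\[
\tilde L(\theta)=\E\log\{\pi_{Z_1}f(E_1;\mu_{Z_1},\Sigma_{Z_1})\}.
\]
The maximum a posteriori (MAP) rule assigns $x$ to a $k$ that maximises
$\pi_kf(x;\mu_k,\Sigma_k)$.

\begin{theorem}[Recovery of separated clusters]\label{thm:separated}
Let $K\ge2$. Suppose that \ref{A1} holds for $\tilde P$ and \ref{A2} for the law
of $E_1$. Then $\tilde L$ attains its maximum on $\Theta_K$. For every $\eps>0$
there is a constant $\Delta$ such that a.s., for all large $n$ and
simultaneously for all $\rho$ with separation at least $\Delta$, MLEs exist and
each of them can be labelled so that
\begin{enumerate}[label=(\alph*)]
\item $(\pi_k,\mu_k-\rho_k,\Sigma_k)_{k\le K}$ is within $\eps$ of a maximiser
of $\tilde L$;
\item the MAP rule assigns $X_i$ to $Z_i$ for at least $(1-\eps)n$ indices $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a law $Q$ of $(Z,E)$, let $Q^\rho$ be the law of $\rho_Z+E$. Consider
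$Q_m\Rightarrow\tilde P$, shifts $\rho_m$ with separation tending to infinity,
and $\theta_m\in\Theta_K$. Along a subsequence, all differences
$\mu_{mk}-\rho_{ml}$ converge in $\R^p\cup\{\infty\}$. For each $k$ at most one
limit is finite, so the finite limits define at most $K$ points of
$\{1,\dots,K\}\times\R^p$. With these points as $F$, the proof of
Lemma~\ref{lem:spread} gives $b,\delta>0$ with $b\alpha>p$ such that
$Q^\rho\{d_\theta\ge\delta\}\ge b$ for all $\theta$, all $Q$ near $\tilde P$ and
all sufficiently separated $\rho$. The bound on $L(\theta,Q^\rho)$ from that
lemma follows, and so does existence of MLEs, by Theorem~\ref{thm:finite}.

Let $\theta+\rho$ denote $\theta$ with locations $\mu_k+\rho_k$. Since
$\tilde L(\theta)\le L(\theta+\rho,\tilde P^\rho)$, the supremum
$\tilde L^\star$ of $\tilde L$ is less than $\infty$. By \ref{A2} it is finite.

Now suppose also that $\liminf L(\theta_m,Q_m^{\rho_m})\ge\tilde L^\star$. By
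\eqref{eq:coercive} we may assume that the weights and scatter matrices
converge, the latter to positive definite limits. For each $l$, apply
\eqref{eq:usc} to $Q_m(\{l\}\times\cdot)$, with $\rho_{ml}$ subtracted from all
locations. Every $l$ must receive a finite limit, because otherwise
$L(\theta_m,Q_m^{\rho_m})\to-\infty$. So every $l$ receives exactly one, and we
give that component the label $l$. The recentred parameters converge to some
$\tilde\theta\in\Theta_K$, and \eqref{eq:usc} gives
$\tilde L(\tilde\theta)\ge\tilde L^\star$. In particular all weights of
$\tilde\theta$ are positive.

On $\rho_{ml}+B_M$ the densities of the other components tend to zero
uniformly. If $g>0$, that of component $l$ stays bounded away from zero there.
If $g$ has bounded support, the others eventually vanish there, while
$\psi_{\theta_m}>0$ holds $Q_m^{\rho_m}$-a.s. As $M$ is arbitrary and $(Q_m)$ is
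tight, the $Q_m$-probability of misclassification tends to zero.

Taking $Q_m=\tilde P$ and a shifted maximising sequence shows that a maximiser
$\tilde\theta$ exists. Arguing by contradiction, we obtain $\Delta$, $\eta>0$
and a neighbourhood of $\tilde P$ with the following property. If $Q$ lies in
this neighbourhood, the separation is at least $\Delta$, and
$L(\theta,Q^\rho)\ge\tilde L^\star-\eta$, then $\theta$ can be labelled so that
(a) holds and the $Q$-probability of misclassification is at most $\eps$. Apply
this to the empirical law of the $(Z_i,E_i)$, and note that
\[
\sup\ell_n\ge\ell_n(\tilde\theta+\rho)\ge\frac1n\sum_{i=1}^n
\log\{\tilde\pi_{Z_i}f(E_i;\tilde\mu_{Z_i},\tilde\Sigma_{Z_i})\}.
\]
The last average does not depend on $\rho$ and tends a.s.\ to $\tilde L^\star$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For regular generators the constrained MLE can fail in three ways. Large atoms
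make the likelihood unbounded, failure of \ref{A4} makes the scatter matrices
explode, and an observation with $h(\norm{X_i}/s)$ large compared with $n$ can
capture a component. Conditions \ref{A1}, \ref{A4} and \ref{A3} exclude these in
turn, and together they are equivalent to weak consistency.

The criterion for strong consistency is explicit for every generator. For
generators that are not regular, the criterion for weak consistency contains
well-posedness of the population problem, for which we have given only a
sufficient condition. The constants in Theorems~\ref{thm:rate}
and~\ref{thm:separated} come from compactness and are not explicit. All results
concern global maximisers of the likelihood.

\end{document}
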